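\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\newtheorem{definition}[subsection]{Definition}

\numberwithin{equation}{section}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Jac}{Jac}

\begin{document}

\title[The possible splitting types of logarithmic bundles]
{The possible splitting types of logarithmic bundles of plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which splitting types occur for the bundle of logarithmic vector
fields of a reduced complex plane curve, when the degree, the minimal degree of
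a Jacobian relation and the total Tjurina number are prescribed. This gives the
optimal form of a theorem of Abe and Dimca for all values of these invariants.
We also prove a sharp inequality for the splitting types along several lines.
The main examples are built from Laguerre and Chebyshev polynomials.
\end{abstract}

\maketitle

\section{Introduction}

Consider a squarefree form $f\in S=\C[x,y,z]$ of degree $d$ and the curve
$C:f=0$ in $\PP^2$. The relations among $f_x,f_y,f_z$ form a graded module
$AR(f)$, whose initial degree $r=mdr(f)$ is at most $d-1$. We exclude unions of
concurrent lines, so that $r\ge1$. The sheaf associated to $AR(f)$ is the rank
two bundle $E_C=T\langle C\rangle(-1)$, where $T\langle C\rangle$ consists of
the vector fields tangent to $C$. On a line $L$ it splits as
$$E_C|_L\simeq\OO_L(-d_1^L)\oplus\OO_L(-d_2^L),\qquad d_1^L\le d_2^L,\quad
d_1^L+d_2^L=d-1.$$
Put $I(C,L)=(d-1)^2-d_1^Ld_2^L$. We write $\tau(C)$ for the total Tjurina
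number, and $\nu(C)$ for the largest dimension of a graded piece of
$N(f)=H^0_{\mathfrak m}(S/(f_x,f_y,f_z))$, where $\mathfrak m=(x,y,z)$.

Abe and Dimca \cite[Theorem 1.1]{AD} proved that, for $L$ arbitrary and $L_0$
generic,
\begin{gather}
\max(r-\nu(C),0)\le d_1^L\le d_1^{L_0}\le\min(r,[(d-1)/2]),\label{AD1}\\
I(C,L)\ge I(C,L_0)=\tau(C)+\nu(C).\label{AD2}
\end{gather}
The last inequality in \eqref{AD1} is in fact an equality, see
\cite[Theorem 2.3]{DS2}. So the remaining question is which values $d_1^L$ can
take on special lines. For nearly free curves, i.e.\ for $\nu(C)=1$, this is
answered in \cite{AD,MV}. The jumping lines of arbitrary curves were studied by
Dimca and Sticlaru in \cite{DS2}.

With the convention $\binom n2=0$ for $n\le1$, set
$$k=d-1-r,\qquad m=\max(r-k,0),$$
$$\tau(d,r)_{min}=(d-1)k,\qquad \tau(d,r)_{max}=(d-1)k+r^2-\binom{m+1}2.$$
By a theorem of du Plessis and Wall \cite[Theorem 3.2]{dPW}, the number
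$\tau(C)$ lies between these two bounds. Our first main result lists all the
possibilities.

\begin{thm}\label{main}
Let $d,r,\tau,a$ be integers with $1\le r\le d-1$. There are a reduced curve
$C:f=0$ of degree $d$ and a line $L$ with
$$mdr(f)=r,\qquad\tau(C)=\tau,\qquad d_1^L=a$$
if and only if the following two conditions hold.
\begin{enumerate}
\item $\tau(d,r)_{min}\le\tau\le\tau(d,r)_{max}$.
\item $a_0\le a\le\min(r,[(d-1)/2])$, where
$$a_0=\max\bigl(\min(r,d-1-r)-(\tau(d,r)_{max}-\tau),\,0\bigr).$$
\end{enumerate}
\end{thm}

Since $d$, $r$ and $\tau(C)$ determine $\nu(C)$ and $d_1^{L_0}$, no further
relation holds among the invariants in \eqref{AD1} and \eqref{AD2}. In terms of
$\nu(C)$ we get the following.

\begin{cor}\label{cornu}
The integer $a_0$ of a reduced curve $C$ is given by
$$a_0=\max\bigl(r-\nu(C)+[(m-1)^2/4],\,0\bigr).$$
Every line $L$ satisfies
$$d_1^L\ge a_0\quad\text{and}\quad
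\tau(C)+\nu(C)\le I(C,L)\le(d-1)^2-a_0(d-1-a_0).$$
For every triple $(d,r,\nu(C))$ that occurs, each of these bounds is attained.
\end{cor}

For instance, if $d=21$, $r=15$ and $\tau(C)=270$, then $\nu(C)=30$ and
\eqref{AD1} allows $0\le d_1^L\le10$. The values which occur are exactly
$5,\dots,10$.

The inequality $d_1^L\ge a_0$ can also be obtained by combining
\cite[Proposition 3.2 (1)]{AD} with \cite[Theorem 3.1]{DS2}. The new content of
Theorem \ref{main} is that $a_0$ and all the intermediate values occur, for
every $(d,r,\tau)$. Earlier existence results concern the curve without the
line. Dimca and Sticlaru conjectured that $\tau(d,r)_{max}$ is always attained
\cite[Conjecture 1.2]{DS3}, and this is proved in various ranges in
\cite{DS3,ADS,St}. The values of $(d-1)k+r^2-\tau(C)$, for $d$ fixed and $r$
variable, are found in \cite{ALS}. We do not use these results, as our
constructions produce the curve and the line together.

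Our second main result shows that distinct lines cannot jump independently.

\begin{thm}\label{several}
Let $L_1,\dots,L_s$ be distinct lines and $C$ a reduced curve. Then
$$\sum_{i=1}^s\bigl(\min(r,d-1-r)-d_1^{L_i}\bigr)\le
\tau(d,r)_{max}-\tau(C)+\binom{s-m}2.$$
\end{thm}

Equality is attained whenever $1\le s<r\le d-2$, see Remark \ref{sharp}.

The tools are collected in \S2. Theorem \ref{several} and the necessity part of
Theorem \ref{main} are proved in \S3. The next three sections contain the
constructions. In \S4 we treat nodal curves and small Tjurina numbers, in \S5
large Tjurina numbers with $a>0$, and in \S6 the case $a=0$. An induction in
\S7 completes the proof.

\section{Preliminaries}

Let $T$ be the tangent bundle of $\PP^2$. We identify $AR(f)_j=H^0(E_C(j))$
with the space of sections of $T(j-1)$ tangent to $C$. The Jacobian scheme
$\Sigma$, defined by $f_x,f_y,f_z$, has length $\tau(C)$, and there is an exact
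sequence
\begin{equation}\label{jac}
0\to E_C\to\OO^3\to\I_\Sigma(d-1)\to0.
\end{equation}
Thus $c_1(E_C)=1-d$ and $c_2(E_C)=(d-1)^2-\tau(C)$. By Saito's criterion
\cite{S}, two germs in $T\langle C\rangle$ form a basis exactly when their
determinant is a reduced local equation of $C$.

\begin{prop}[\cite{D}]\label{defect}
For $0\le j\le d-2$, the space $AR(f)_j$ is dual to $H^1(\I_\Sigma(2d-5-j))$.
\end{prop}

Indeed, by \eqref{jac} the latter space is $H^2(E_C(d-4-j))$, and Serre duality
applies.

\begin{thm}[{\cite[Theorem 4.1]{DS1}}]\label{nodalmdr}
A nodal curve of degree $d$ has $mdr(f)=d-1$ if it is irreducible, and
$mdr(f)=d-2$ otherwise.
\end{thm}

By Proposition \ref{defect}, the nodes of such a curve impose independent
conditions on the forms of degree $d-2$.

We also need the residuation technique known as the Horace method \cite{H}. Let
$Y=Y_0$ be a finite subscheme of $\PP^2$, and let $L_i:\ell_i=0$,
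$1\le i\le t$, be lines, repetitions being allowed. Define $Y_i$ by the ideal
$\I_{Y_{i-1}}:\ell_i$ and put $n_i=\deg(Y_{i-1}\cap L_i)$. If $Y_t=\emptyset$,
we say that $Y$ has \emph{rows} $n_1,\dots,n_t$ along these lines. The exact
sequences
$$0\to\I_{Y_i}(j-1)\to\I_{Y_{i-1}}(j)\to\OO_{L_i}(j-n_i)\to0$$
give $\deg Y=\sum n_i$ and the following.

\begin{lem}\label{rows}
If $t\ge j+1$ and $n_i\ge j+2-i$ for $1\le i\le j+1$, then $H^0(\I_Y(j))=0$. If
$n_i\le j+2-i$ for all $i$, then $H^1(\I_Y(j))=0$.
\end{lem}

The next lemma is standard, compare \cite[\S5]{DS2}. In it, $r$ is not assumed
to be $mdr(f)$, while $k$ and $m$ are defined from $d$ and $r$ as before.

\begin{lem}\label{section}
Let $\rho$ be a section of $E_C(r)$ whose zero scheme $Z$ is finite.
\begin{enumerate}
\item $\deg Z=(d-1)k+r^2-\tau(C)$.
\item $mdr(f)=r$ if and only if $H^0(\I_Z(m-1))=0$.
\item Let $L$ be a line and $l=\deg(Z\cap L)$. Then $r-d_1^L\le\max(l,m)$. If
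$2l\ge m$, then $r-d_1^L=l$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), compute $c_2(E_C(r))$. Claim (2) follows from the Koszul sequence
$0\to\OO\to E_C(r)\to\I_Z(r-k)\to0$. Claim (3) follows from the sequence
$$0\to\OO_L(l)\to E_C(r)|_L\to\OO_L(r-k-l)\to0$$
defined by $\rho|_L$, which splits when $2l\ge r-k$.
\end{proof}

When $r=mdr(f)$, every nonzero $\rho\in AR(f)_r$ has a finite zero scheme. Its
length $b(C)=(d-1)k+r^2-\tau(C)$ is the \emph{Bourbaki degree} of \cite{JNS}.
The sections we use will have the following form.

\begin{lem}\label{local}
Let $C=B\cup D$, where $B$ and $D:g=0$ have no common component. Suppose that
$\eta,\theta$ is a basis of $T\langle B\rangle$ at a point. Then the zero
scheme of $g\eta$, as a section of $T\langle C\rangle$, is defined at this point
by the ideal $(g,\eta g):\theta g$.
\end{lem}

\begin{proof}
The sheaf $\bigwedge^2T\langle C\rangle$ is generated by
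$g\,\theta\wedge\eta$, and
$(u\theta+v\eta)\wedge g\eta=u\,g\,\theta\wedge\eta$. So the ideal consists of
those $u$ for which some $u\theta+v\eta$ is tangent to $D$, that is,
$u\,\theta g+v\,\eta g\in(g)$.
\end{proof}

The last two lemmas use a remark which is clear in local coordinates. Near a
point where a line $L$ crosses $C$ transversally, $T\langle C\rangle|_L$ is the
subsheaf of $T|_L$ formed by the fields tangent to $C$ at that point.

\begin{lem}\label{add}
Let $C':f'=0$ be reduced of degree $d'$, with $1\le r'=mdr(f')\le d'-2$. Let
$D$ be a smooth curve of degree $c\in\{1,2\}$ meeting $C'$ in $cd'$ distinct
points, and let $C=C'\cup D$.
\begin{enumerate}
\item The curve $C$ has $r=r'+c$ and $b(C)=b(C')+c(r-1)$. In particular $k$ is
unchanged.
\item Suppose that $D$ is a general line, and that a line $L\not\subset C'$ has
$d_1^L=a-1$ for $C'$, where $2a\le d-1$. Then $d_1^L=a$ for $C$.
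\end{enumerate}
\end{lem}

\begin{proof}
(1) Multiplying by the equation of $D$ shows that $r\le r'+c$. A section of
$E_C(r'+c-1)$ restricts to a section of $T_D(r'+c-2)$ vanishing on $D\cap C'$.
This line bundle has degree $2+c(r'+c-2)<cd'$. Hence the section is divisible by
the equation of $D$, and the quotient lies in $H^0(E_{C'}(r'-1))=0$. The value
of $b(C)$ follows from $\tau(C)=\tau(C')+cd'$.

(2) We have $E_{C'}|_L=\OO_L(1-a)\oplus\OO_L(a+1-d)$. At the point $D\cap L$,
the direction given by the first summand is not that of $D$. So $E_C|_L$ is an
extension of $\OO_L(a+1-d)$ by $\OO_L(-a)$, which splits as $2a\le d-1$.
\end{proof}

\begin{lem}\label{field}
Suppose that $L$ meets $C$ in $d$ distinct points, and that a nowhere vanishing
section $\xi$ of $T(a-1)|_L$ is tangent to $C$ at these points. If
$2a\le d-1$, then $d_1^L=a$.
\end{lem}

\begin{proof}
The section $\xi$ gives a sequence
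$0\to\OO_L\to E_C(a)|_L\to\OO_L(2a+1-d)\to0$, and this sequence splits.
\end{proof}

\begin{definition}
A line $L$ is an \emph{axis} of $C$, with \emph{pole} $O\notin L$, if it meets
$C$ in $d$ distinct points and the tangent lines at these points pass through
$O$.
\end{definition}

An axis has $d_1^L=0$, by Lemma \ref{field} applied to the section of $T(-1)$
vanishing at $O$.

\section{Proof of Theorem \ref{several}}

Put $w_i=r-d_1^{L_i}$. Since $\min(r,k)=r-m$, the $i$-th term of the sum is
$w_i-m$. The right-hand side is nonnegative and nondecreasing in $s$, so we may
assume that $w_i>m$ for all $i$.

Let $Z$ be the zero scheme of a nonzero element of $AR(f)_r$. Lemma
\ref{section} (3) gives $w_i\le\deg(Z\cap L_i)$. Let $Y=\bigcup L_i$. The
cokernel of $\OO_Y\to\bigoplus\OO_{L_i}$ has length $\binom s2$. Tensoring with
$\OO_Z$, we get
$$\deg(Z\cap Y)\ge\sum w_i-\binom s2.$$
The scheme defined by $\I_Z:\I_Y$ has length $b(C)-\deg(Z\cap Y)$. By Lemma
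\ref{section} (2), no nonzero form of degree $m-1-s$ vanishes on it, so its
length is at least $\binom{m+1-s}2$. Therefore
\begin{equation}\label{sum}
\sum w_i\le b(C)-\binom{m+1-s}2+\binom s2.
\end{equation}
This is the claim, because $\tau(d,r)_{max}-\tau(C)=b(C)-\binom{m+1}2$ and
$$\binom{m+1}2+\binom s2-sm=\binom{m+1-s}2+\binom{s-m}2.$$
\qed

\medskip

The case $s=1$, together with \eqref{AD1} and the bounds of du Plessis and
Wall, shows that the conditions in Theorem \ref{main} are necessary. In the
variables $b=(d-1)k+r^2-\tau$ and $w=r-a$, these conditions read
\begin{equation}\label{adm}
\binom{m+1}2\le b\le r^2,\qquad
\frac m2\le w\le\min\Bigl(r,\,b-\binom m2\Bigr).
\end{equation}

\begin{definition}
Fix $k\ge1$. A triple of integers $(r,b,w)$ with $r\ge1$ is \emph{admissible}
if it satisfies \eqref{adm}. It is \emph{realized} if there are a reduced curve
$C:f=0$ of degree $d=r+k+1$ and a line $L\not\subset C$ with $mdr(f)=r$,
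$b(C)=b$ and $d_1^L=r-w$.
\end{definition}

\section{Nodal curves and curves with small Tjurina number}

The first construction uses Severi's independent smoothing of nodes.

\begin{prop}\label{nodal}
Let $n\ge2$, $0\le t\le\binom{n-1}2$ and $0\le a\le(n-1)/2$. There are an
irreducible nodal curve $D$ of degree $n$ with exactly $t$ nodes and a line $L$
with $d_1^L=a$. For $a=0$, one may take for $L$ an axis whose pole is not on
$D$.
\end{prop}

\begin{proof}
Fix $L:\ell=0$. A general section $\xi$ of
$T(a-1)|_L=\OO_L(a+1)\oplus\OO_L(a)$ vanishes nowhere and is generically
transversal to $L$. Choose $n$ points of $L$ where it is transversal, and let
$\ell_i=0$ be the line through the $i$-th point in the direction of $\xi$. Let
$D_0:g_0=0$ be the union of the smooth conics
$\ell_{2i-1}\ell_{2i}+\lambda_i\ell^2=0$, $1\le i\le n/2$, and, for $n$ odd, of
the line $\ell_n=0$. For general $\lambda_i$ this curve is nodal by Bertini's
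theorem. Its $s$ components are rational, so it has $\binom{n-1}2+s-1$ nodes,
none of them on $L$.

Consider the curves $g_0+\ell^2h=0$, with $h\in S_{n-2}$ small. In the chart
$\ell=1$, this polynomial has one nondegenerate critical point near each node
$p$. The differential of the critical value at $h=0$ is $h\mapsto h(p)$. These
linear forms are independent, so we can keep any chosen nodes and smooth the
others. We keep $t$ nodes, chosen so that the smoothed ones connect all the
components of $D_0$. The resulting curve $D$ is irreducible, and Lemma
\ref{field} gives $d_1^L=a$.

For $a=0$, all the lines $\ell_i=0$ pass through a point $O\notin L$, which
lies on none of the conics. This settles the case of even $n$. For $n$ odd, the
line $\ell_n=0$ contains $n-1$ nodes, and one of them, say $p$, is smoothed. A
form $h\in S_{n-2}$ vanishing at all the nodes except $p$ has exactly $n-2$
zeros on this line, so $h(O)\ne0$. It is a tangent vector to the smooth family
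of curves keeping the $t$ nodes. Hence a general member of this family misses
$O$.
\end{proof}

Since $\tau(d,d-1)_{max}=\binom{d-1}2$, Proposition \ref{nodal} and Theorem
\ref{nodalmdr} prove Theorem \ref{main} for $k=0$. \emph{From now on we fix
$k\ge1$.}

\begin{prop}\label{bottom}
Every admissible triple with $b>r^2-r$ is realized.
\end{prop}

\begin{proof}
Put $e=r^2-b\le r-1$ and $a=r-w$. We use forms $f=cz^d+x^{k+1}g$, with $c\ne0$,
$\deg g=r$ and $g(0,1,0)\ne0$. They have the relation
$$\rho=(xg_y,\,-(k+1)g-xg_x,\,0)\in AR(f)_r.$$
The only point of $C$ on $x=0$ is $(0:1:0)$, with Tjurina number $k(d-1)$.
Suppose that the singular points in the chart $x=1$ contribute exactly $e$.
Then $\tau(C)<(k+1)(d-1)$, so the lower bound of du Plessis and Wall forces
$mdr(f)=r$, and $b(C)=b$. We now specify $f$ in this chart, with $\lambda$ a
general constant.

\emph{Case 1: $a\ge1$ and $r\ge2$.} Take monic polynomials $p(y),q(y)$ of
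degree $r$ without term in $y^{r-1}$, having exactly $a$ and $r-e$ distinct
roots respectively. Set
$$f=\lambda\phi(z)+q(y)+(z-1)^2(p(y)-q(y)),\quad
\phi=z^d-(d-1)z^2+(d-2)z.$$
The only multiple root of $\phi$ is the double root $1$. By Bertini's theorem
the singular points are base points of this pencil, and for general $\lambda$
they lie on $z=1$. There $f=q(y)+(z-1)^2\cdot\text{unit}$. So a root of $q$ of
multiplicity $\mu$ contributes $\mu-1$, and the total is $e$.

Let $L:z=0$. The relation $\rho$ does not vanish at $(0:1:0)$. Along the rest
of $L$, the sheaf $E_C$ is a subbundle of $\OO^3$ and
$\rho=(p',\,yp'-d\,p,\,0)$. Thus $\rho|_L$ has $\deg\gcd(p,p')=w$ zeros, and
Lemma \ref{section} (3) gives $d_1^L=a$.

\emph{Case 2: $a=0$ or $r=1$.} Set
$$f=\phi(z)+\lambda p(y),\qquad \phi=z^d-\sum_{i=0}^e\binom di(z-1)^i,$$
with $p=y^r$ if $r\le2$ and $p=y^r-y^2$ if $r\ge3$. The root $1$ of $\phi$ has
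multiplicity $e+1$. The other roots are simple, since $z\phi'-d\,\phi$ is a
nonzero constant times $(z-1)^e$. So the affine curve has just one singular
point, of type $A_e$, or none if $e=0$.

For $r\ge3$, take $L:y=y_0x$ with $p'(y_0)=0$ and $y_0\ne0$. It avoids $\Sigma$
and $f_y|_L=0$, so $d_1^L=0$ by \eqref{jac}. For $r\le2$ the curve is
irreducible. The zero scheme of $\rho$ has length $b\ge r$, so some line meets
it in length at least $r$. This line has $d_1^L=0$ by Lemma \ref{section} (3)
and \eqref{AD1}. Finally, for $r=a=1$ take a general line.
\end{proof}

\section{Curves built from Laguerre polynomials}

Define forms $c_n\in S_n$ by $\sum_nc_nt^n=e^{zt}(1+yt)^{x/y}$, that is,
$$c_n=\sum_{i=0}^n\frac{x(x-y)\cdots(x-(i-1)y)}{i!}\,\frac{z^{n-i}}{(n-i)!}.$$
Thus $c_n(x,1,z)$ is the Laguerre polynomial $L_n^{(x-n)}(-z)$. Its
discriminant in $z$ is classically known to have roots of multiplicities
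$1,\dots,n-1$, see \cite[\S6.71]{Sz}, and this is the reason for our choice.
Differentiating the generating function gives
\begin{equation}\label{rec}
\partial_zc_n=c_{n-1},\qquad(n+1)c_{n+1}=(x+z-ny)c_n+yz\,c_{n-1}.
\end{equation}

\begin{prop}\label{laguerre}
Let $r\ge1$, and let $W\subset\{1,\dots,r-1\}$ have at least $m$ elements, with
sum $b$. If $w\in W\cup\{0,|W|\}$ and $2w\ge m$, then $(r,b,w)$ is realized.
\end{prop}

\begin{proof}
Let $g=c_r$, $D:g=0$ and $O=(0:0:1)\notin D$. The curve $D$ meets $z=0$ in $r$
distinct points, so it is reduced, and smooth at these points. For
$1\le j\le r-1$, let $L_j$ be the line $x=(r-1-j)y$. Choose a union $B$ of
$k+1$ lines through $O$ which contains $y=0$, and contains $L_j$ exactly when
$j\notin W$. This is possible since $r-|W|\le k$. Set $C=B\cup D$.

The field $\eta=\partial_z$ is tangent to $B$ and vanishes only at $O$. There
it is an Euler field of $B$, and forms a basis of $T\langle B\rangle$ with the
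Hamiltonian field. So Lemma \ref{local} applies everywhere to the section
$\rho=g\eta$ of $E_C(r)$. In particular its zero scheme $Z$ is contained in
$c_r=c_{r-1}=0$.

By \eqref{rec} and $c_0=1$, a common zero of $c_r$ and $c_{r-1}$ satisfies
$yz=0$. Since $c_n(x,0,z)=(x+z)^n/n!$, it is either $(1:0:-1)$ or one of the
points $p_j=L_j\cap\{z=0\}$.

At $(1:0:-1)$, use the chart $x=1$ and $\theta=y\partial_y$. The generating
function gives
$$\theta c_r=\sum_{j=2}^r(-1)^{j-1}\frac{j-1}{j}\,y^{j-1}c_{r-j}.$$
As $z$ is a unit, \eqref{rec} shows that $yc_{n-1}\in(c_n,c_{n+1})$. By
induction on $j$ we get $y^{j-1}c_{r-j}\in(c_r,c_{r-1})$. Hence
$\theta g\in(g,\eta g)$, and this point is not in $Z$.

At $p_j$, use the chart $y=1$ and the coordinate $u=x-(r-1-j)$. The restriction
of $g$ to $L_j$ vanishes to order exactly $j+1$ at $p_j$. So $D$ has a local
equation $u=\varphi(z)$ with $\varphi$ of order $j+1$, and
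$(g,\eta g)=(u,z^j)$. If $j\notin W$, we take $\theta=u\partial_u$ and find
$p_j\notin Z$. If $j\in W$, we take $\theta=\partial_u$. Then $\theta g$ is a
unit, and $Z$ has the ideal $(u,z^j)$ at $p_j$.

Thus $\deg Z=b$, and the rows of $Z$ along the lines $L_j$, $j\in W$, are the
elements of $W$. The $i$-th largest is at least $m+1-i$. Lemmas \ref{rows} and
\ref{section} give $mdr(f)=r$ and $b(C)=b$. Finally, $Z$ meets $L_j$ in length
$j$ for $j\in W$, a general line in length $0$, and $z=0$ in length $|W|$. None
of these lines is contained in $C$, and Lemma \ref{section} (3) applies.
\end{proof}

\begin{cor}\label{top}
An admissible triple with $w<r$ is realized if
\begin{equation}\label{window}
b\le\max\Bigl(\binom m2,\ w+\binom{m-1}2\Bigr)+r-2.
\end{equation}
\end{cor}

\begin{proof}
We exhibit a set $W$ as in Proposition \ref{laguerre}. If $w<m$, then
$t=b-\binom m2$ satisfies $m\le t\le r-2$, and we take
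$W=\{1,\dots,m-1,t\}$.

If $w\ge m$, put $\mu=\max(m,2)$ and $t=b-w-\binom{\mu-1}2$. Then
$\max(m-1,0)\le t\le r-2$, and there are three cases.
\begin{itemize}
\item If $t\ne w$ or $t=w=0$, take the nonzero terms of $1,\dots,\mu-2,t,w$.
\item If $t=w>\mu$, take $W=\{1,\dots,\mu-3\}\cup\{\mu-1,w-1,w\}$.
\item If $0<t=w\le\mu$, then $w=\mu$ or $(w,\mu)=(1,2)$. Take
$W=\{1,\dots,w-1\}\cup\{w+1\}$, so that $|W|=w$.\qedhere
\end{itemize}
\end{proof}

\section{Lines with splitting type $(0,d-1)$}

In this section $w=r$, and we write $b=r+\beta$. Admissibility then requires
$\beta\ge\binom m2$. The main step concerns the smallest values of $\beta$.

\begin{prop}\label{seed}
Let $r\ge2$ and $\binom m2\le\beta\le\binom{m-1}2+r-2$. There is a reduced
curve $C:f=0$ of degree $r+k+1$, with $mdr(f)=r$ and $b(C)=r+\beta$, which has
an axis whose pole is not a singular point of $C$.
\end{prop}

We use two constructions, according to the size of $m$. In both of them
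$P=(0:0:1)$, $P'=(0:1:0)$ and $Q=(1:0:0)$.

\begin{proof}[Proof of Proposition \ref{seed} for $m\le3$]
Put $n=r-1$. Choose a general constant $\gamma$, and then a general constant
$\lambda$. Let $C=B\cup D$, where
$$B:F=x^{k+2}+\lambda yz^{k+1}=0,\qquad D:g=G+M\,(y+z)=0,$$
and $G$ and the monomial $M$ are as follows.
\begin{itemize}
\item For $m\le2$, take $G=x^n$ and $M=y^\beta z^e$, with $e=n-1-\beta$. Here
$n\le k+1$ and $0\le e\le k-\beta$.
\item For $m=3$, take $G=x^n+\gamma yz^{n-1}$ and $M=x^{\beta-2}yz^{n-\beta}$.
Here $n=k+2$ and $3\le\beta\le n$.
\end{itemize}
The field $\eta=(k+1)y\partial_y-z\partial_z$ kills $F$ and $G$. Moreover
$\eta M=cM$, where either $-k\le c\le0$ or $c\ge2$. Hence
$$\eta g=M\ell,\qquad\ell=(c+k+1)y+(c-1)z,$$
and the line $L:\ell=0$ passes through $Q$ and differs from $y=0$, $z=0$ and
$y+z=0$. By the choice of $\gamma$ and $\lambda$, it meets $C$ in $d$ distinct
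points. In particular $C$ is reduced. Note also that $Q\notin C$.

Let $(0:y_0:z_0)\in L$. Along $L$ the field $\eta$ points towards
$O=(0:(k+1)y_0:-z_0)\notin L$. Since $\eta(Fg)$ vanishes on $L$, this line is
an axis with pole $O$. The form $Fg$ has no multiple root on $x=0$ other than
$P$ and $P'$, so $O$ is not a singular point of $C$.

Let $Z$ be the zero scheme of the section $g\eta$ of $E_C(r)$. It contains $Q$
as a reduced point. At every other point $\eta$ belongs to a basis
$\eta,\theta$ of $T\langle B\rangle$. At $P$ and $P'$, the other two zeros of
$\eta$, we may take for $\theta$ the Hamiltonian field of $F$. By Lemma
\ref{local}, the scheme $Z$ consists of $Q$, the $n$ reduced points of
$D\cap L$, and a scheme $Z'$ supported in $\{P,P'\}$, with ideal
$(G,M):\theta g$. We compute $Z'$ in the charts $z=1$ and $y=1$.

Suppose that $m\le2$. At $P$ we have $(G,M)=(x^n,y^\beta)$, and
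$\theta g\equiv\lambda nx^{n-1}$ modulo this ideal. So $Z'$ has the ideal
$(x,y^\beta)$ there. At $P'$ we have
$$\theta g\in(x^{k+1},z^k)\subset(x^n,z^e)=(G,M),$$
so $P'\notin Z'$.

Suppose that $m=3$. At $P$ the quotient by $(G,M)$ is
$\C\{x\}/(x^{n+\beta-2})$, with $y=-x^n/\gamma$. In this ring $\theta g$ has
the leading term $n(\lambda-\gamma)x^{n-1}$. So $Z'$ has the ideal
$(y,x^{\beta-1})$ at $P$. At $P'$, give $x$ and $z$ the weights $n-1$ and $n$.
The quotient by $(G,M)$ is a graded complete intersection, whose top graded
piece is spanned by the Jacobian determinant $\Jac(G,M)$. Since $G$ and $zM$
have larger weight than $M$, the class of $\theta g$ is $\pm\Jac(F,M)$. It lies
in the top piece. It is nonzero for $\lambda=\gamma$, hence for general
$\lambda$. So $Z'$ contains $P'$ as a reduced point.

In all cases $\deg Z'=\beta$ and $\deg Z=r+\beta$. A form of degree $m-1<r$
vanishing on $Z$ is divisible by $\ell$, and the quotient vanishes on $Z'$. But
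$Z'$ is nonempty for $m=2$, and lies on no line for $m=3$. Thus
$H^0(\I_Z(m-1))=0$, and Lemma \ref{section} completes the proof.
\end{proof}

For $m\ge4$ we use forms
\begin{equation}\label{GH}
f=G(x,yz)+H(y,z),
\end{equation}
where $H$ is a binary form of degree $d$, and $G(x,v)$ is homogeneous of degree
$d$ for the weights $\deg x=1$, $\deg v=2$. Some curves of this shape appear
among the computed examples of \cite[\S4]{DS3}. We produce nodes by Chmutov's
device of using Chebyshev polynomials.

Let $G_0=\alpha_1^d+\alpha_2^d$, where $x=\alpha_1+\alpha_2$ and
$v=\alpha_1\alpha_2$. Then $\partial_xG_0=d\,U_{d-1}$ and
$\partial_vG_0=-d\,U_{d-2}$, where $U_0=1$, $U_1=x$ and
$U_{j+1}=xU_j-vU_{j-1}$. We always take $G$ close to $G_0$. By continuity,
Euclid's algorithm then gives weighted forms $p_j$ of degree $j$, monic in $x$,
such that $p_{d-1}$ and $p_{d-2}$ are nonzero constant multiples of $G_x$ and
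$G_v$, and
$$xp_j-p_{j+1}=\gamma_j\,v\,p_{j-1},\qquad\gamma_j\ne0,\quad1\le j\le d-2.$$

\begin{lem}\label{euclid}
Let $y^n$ be the largest power of $y$ dividing $H$, and assume that
$2\le n\le d-1$ and $2n\ne d$. Then the part of $\Sigma$ supported at $P$ has
the following rows along the line $y=0$:
$$d-2,\ d-3,\ \dots,\ d-n,\ \min(d-1-n,\,n-1).$$
\end{lem}

\begin{proof}
In the chart $z=1$ we have $v=y$, and $yf_y-zf_z=yH_y-zH_z$ is $y^n$ times a
unit, since $2n\ne d$. So the ideal of $\Sigma$ at $P$ is
$J_0=(p_{d-1},\,p_{d-2}+q_0y^{n-1},\,y^n)$, for a constant $q_0\ne0$. Set
$q_{-1}=0$ and
$$q_i=(xq_{i-1}-yq_{i-2})/\gamma_{d-1-i}\quad(1\le i<n),$$
$$u_i=p_{d-1-i}+y^{n-i}q_{i-1}\quad(0\le i\le n).$$
Then $q_i(x,0)$ is a nonzero constant multiple of $x^i$, and
$xu_i-u_{i-1}=\gamma_{d-1-i}\,y\,u_{i+1}$ for $1\le i<n$.

Let $J_i=(u_i,u_{i+1},y^{n-i})$. For $i\le n-2$ we have
$J_i=(u_{i+1},yu_{i+2},y^{n-i})$ and $u_{i+1}\equiv x^{d-2-i}$ modulo $y$. Hence
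$$J_i+(y)=(y,x^{d-2-i}),\qquad J_i:y=J_{i+1}.$$
Finally $J_{n-1}=(y,\,x^{d-n},\,x^{d-1-n}+cx^{n-1})$ with $c\ne0$, and the last
two exponents are different.
\end{proof}

\begin{proof}[Proof of Proposition \ref{seed} for $m\ge4$]
Here $d=2k+m+1$, and $\epsilon=\beta-\binom m2$ satisfies
$0\le\epsilon\le k-1$. We need a curve with $mdr(f)=r$ and
\begin{equation}\label{goal}
\tau(C)=\tau(d,r)_{max}-k-\epsilon=\binom{d-1}2+kr-\epsilon.
\end{equation}

\emph{Step 1: the curve.} The polynomial $G_0(x,1)$ has $d-1$ simple real
critical points, symmetric about $0$, with critical values alternately $2$ and
$-2$. The polynomials $G(x,1)$ are those with the parity of $d$, and their
values at the nonnegative critical points can be prescribed freely. So the
corresponding critical values vary independently as $G$ moves near $G_0$.

Put $\psi(t)=H(t,t^{-1})$. At the point $(x:t:t^{-1})$, the form \eqref{GH} is
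$G(x,1)+\psi(t)$. Hence the singular points of $C$ with $yz\ne0$ lie on the
lines $y=t^2z$ with $\psi'(t)=0$. On such a line, they correspond to the
critical points of $G(x,1)$ with value $-\psi(t)$. The critical points of
$\psi$ will be simple, so these singular points are nodes.

If $m\ne5$, take $n=k+m-2$ and $H=\kappa\,y^nz^{k+1}(y-z)^2$. Then
$\psi=\kappa\,t^{m-5}(t^2-1)^2$. Its critical points are $\pm1$, with value
$0$, and $\pm t_1$, where $t_1^2=(m-5)/(m-1)$. Choose $\kappa$ so that
$-\psi(t_1)$ is the value of $G_0(x,1)$ at its smallest nonnegative critical
point. For $d$ odd, one point of each symmetric pair has this value. For $d$
even, the points with this value are $0$ and some symmetric pairs, at least
$d/2-1$ points in all. By moving $G$ we therefore get any number of nodes from
$0$ to $[(d-1)/2]\ge k+2$, all on one line.

If $m=5$, take $n=k+2$ and
$H=y^nz^{k+1}\bigl(\kappa(y^3+2z^3)+\kappa'yz^2\bigr)$. Then
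$\psi=\kappa(t^4+2t^{-2})+\kappa'$. Its critical points are given by $t^6=1$,
and it has three distinct critical values. Choose $\kappa$ and $\kappa'$ so
that the two values with $t^2\ne1$ are $2$ and $-2$. By moving $G$ we get any
number of nodes from $0$ to $d-1=2k+5$. They lie on two lines, which contain at
most $k+3$ and $k+2$ of them respectively.

We choose the number of nodes as in the following table. The middle column
comes from Lemma \ref{euclid}.
$$\begin{array}{c|l|c}
&\text{rows of $\Sigma$ at }P&\text{number of nodes}\\ \hline
m=4&d-2,\dots,k+3,\ k+1&k+2-\epsilon\\
m=5&d-2,\dots,k+4,\ k+1&2k+5-\epsilon\\
m\ge6&d-2,\dots,k+3,\ k+2&k+1-\epsilon
\end{array}$$
The only points of $C$ on $yz=0$ are $P$ and $P'$. By Lemma \ref{euclid} with
$y$ and $z$ exchanged, the rows of $\Sigma$ at $P'$ are $d-2,\dots,d-1-k$,
followed by $k$.

\emph{Step 2: the axis.} Since $\psi(1)\ne\pm2$, the line $L:y=z$ meets $C$ in
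$d$ distinct points. Since $\psi'(1)=0$, we have $f_y=f_z$ on $L$. So $L$ is an
axis with pole $(0:1:-1)$. The pole lies on none of the lines carrying nodes,
hence it is not a singular point.

\emph{Step 3: $\tau(C)$ and the bound $mdr(f)\ge r$.} Count the nodes on each
line as one row. By Step 1, the rows of $\Sigma$ can be ordered so that they
are bounded termwise by the sequence
$$\underbrace{d-2,\,d-2,\,\dots,\,d-1-k,\,d-1-k}_{2k\text{ terms}},\
d-2-k,\ d-3-k,\ \dots,\ k,$$
and their total deficit is $\epsilon$. This sequence has sum
$\binom{d-1}2+kr$, which proves \eqref{goal}. Its $i$-th term is at most
$d-1+k-i$. So $H^1(\I_\Sigma(d-3+k))=0$ by Lemma \ref{rows}, and
$AR(f)_{r-1}=0$ by Proposition \ref{defect}.

\emph{Step 4: a relation of degree $r$.} The pairs $(A,A')$ of weighted forms
in $x,v$ of degrees $k$ and $k+1$ form a space of dimension $k+2$. Hence for
some nonzero pair, $v^{k+1}$ divides $AG_x+A'G_v$. We have $A\ne0$, since $v$
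does not divide $G_v$. As $n\ge k+2$, there are forms $R,R'$ with
$$zAf_x+A'f_y=(yz)^{k+1}R',\qquad yf_y-zf_z=(yz)^{k+1}R,$$
and $R\ne0$ has degree $d-2k-2$. Then
$$R\,(zAf_x+A'f_y)-R'(yf_y-zf_z)=0$$
is a nonzero relation of degree $d-k-1=r$.
\end{proof}

\begin{prop}\label{axis}
Let $r\ge2$ and $\binom m2\le\beta\le r^2-2r$. There is a reduced curve $C:f=0$
of degree $r+k+1$, with $mdr(f)=r$ and $b(C)=r+\beta$, which has an axis.
\end{prop}

\begin{proof}
We use induction on $r$. Lowering $r$ by $c$ replaces $m$ by $\max(m-c,0)$. By
Proposition \ref{seed} we may assume that $\beta>\binom{m-1}2+r-2$, and hence
that $r\ge3$.

If $\beta\le\binom{m-2}2+2r-5$, apply Proposition \ref{seed} to the pair
$(r-1,\beta-r+2)$, and add a general line through the pole. This line is
transversal to the curve, because the pole is not a singular point. The axis is
preserved, and Lemma \ref{add} (1) gives the invariants.

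If $\binom{m-2}2+2r-4\le\beta\le(r-2)^2$, then $r\ge4$ and the induction
hypothesis applies to $(r-2,\beta-2r+4)$. Let $\ell=0$ be the axis, and let
$\ell_1=0$ and $\ell_2=0$ be general lines through the pole. Add a general
conic $\ell_1\ell_2+\lambda\ell^2=0$. Again the axis is preserved and Lemma
\ref{add} (1) applies.

If $\beta>(r-2)^2$, then $t=r^2-2r-\beta\le2r-5\le\binom{r-1}2$. Proposition
\ref{nodal} gives a curve $D:g=0$ of degree $r$ with $t$ nodes, and an axis with
pole $O\notin D$, say $O=(0:0:1)$. Let $C$ be the union of $D$ and $k+1$
general lines through $O$. It has the same axis. The field $g\partial_z$ shows
that $mdr(f)\le r$. Since $C$ contains a nodal curve of degree $r+2$, Theorem
\ref{nodalmdr} gives $mdr(f)\ge r$. Finally $\tau(C)=t+(k+1)r+k^2$, so
$b(C)=r^2-r-t=r+\beta$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Necessity was proved in \S3, and the case $k=0$ in \S4. It remains to show that
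for fixed $k\ge1$ every admissible triple $(r,b,w)$ is realized. We use
induction on $r$.

By Proposition \ref{bottom} we may assume that $b\le r^2-r$. For $r=1$ this
leaves only $(1,0,0)$, which is given by Proposition \ref{laguerre} with
$W=\emptyset$. Let $r\ge2$. If $w=r$, apply Proposition \ref{axis}. If $w<r$
and \eqref{window} holds, apply Corollary \ref{top}. In the remaining case,
$w\le r-1$ and $b'=b-r+1$ satisfies
$$\max\Bigl(\binom m2,\ w+\binom{m-1}2\Bigr)\le b'\le(r-1)^2.$$
So $(r-1,b',w)$ is admissible, and it is realized by some pair $(C',L)$. By
Lemma \ref{add}, the union of $C'$ and a general line realizes $(r,b,w)$, with
the same line $L$.\qed

\begin{proof}[Proof of Corollary \ref{cornu}]
Since $d_1^{L_0}=\min(r,[(d-1)/2])$, we have $d_1^{L_0}d_2^{L_0}=rk+[m^2/4]$.
Also $b(C)=(d-1)^2-rk-\tau(C)$, so \eqref{AD2} gives $\nu(C)=b(C)-[m^2/4]$. As
$\binom m2=[m^2/4]+[(m-1)^2/4]$, it follows that
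\begin{align*}
\min(r,k)-(\tau(d,r)_{max}-\tau(C))&=r-b(C)+\binom m2\\
&=r-\nu(C)+[(m-1)^2/4].
\end{align*}
The other claims follow from Theorem \ref{main} and \eqref{AD2}, because
$I(C,L)$ is a decreasing function of $d_1^L$.
\end{proof}

\begin{rk}\label{sharp}
Theorem \ref{several} is sharp for $1\le s<r\le d-2$. By Theorem \ref{main},
there is a curve of degree $d-s$ whose minimal relation has degree $r-s$ and
whose Tjurina number is maximal. Add $s$ general lines $L_i$ to it. By Lemma
\ref{add}, the union $C$ has $mdr(f)=r$ and
$$b(C)=\binom{m+1-s}2+s(r-1)-\binom s2.$$
The exact sequence
$0\to\OO_{L_i}\to T\langle C\rangle|_{L_i}\to T_{L_i}(1-d)\to0$ shows that
$d_1^{L_i}=1$ for each $i$. Hence \eqref{sum} is an equality.
\end{rk}

\begin{thebibliography}{00}

\bibitem{AD} T. Abe, A. Dimca, On the splitting types of bundles of logarithmic
vector fields along plane curves, arXiv:1706.05146.

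\bibitem{ADS} T. Abe, A. Dimca, G. Sticlaru, Addition-deletion results for the
minimal degree of logarithmic derivations of arrangements, arXiv:1908.06885.

\bibitem{ALS} R. Alvarenga, M. Lozano, P. Salehyan, On the Bourbaki degree of
plane projective curves, arXiv:2605.06956.

\bibitem{D} A. Dimca, Syzygies of Jacobian ideals and defects of linear systems,
\textit{Bull. Math. Soc. Sci. Math. Roumanie} \textbf{56} (2013), 191--203.

\bibitem{DS1} A. Dimca, G. Sticlaru, Koszul complexes and pole order
filtrations, \textit{Proc. Edinb. Math. Soc.} \textbf{58} (2015), 333--354.

\bibitem{DS2} A. Dimca, G. Sticlaru, On the jumping lines of bundles of
logarithmic vector fields along plane curves, arXiv:1804.06349.

\bibitem{DS3} A. Dimca, G. Sticlaru, Jacobian syzygies and plane curves with
maximal global Tjurina numbers, arXiv:1901.05915.

\bibitem{dPW} A. A. du Plessis, C. T. C. Wall, Application of the theory of the
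discriminant to highly singular plane curves, \textit{Math. Proc. Camb. Phil.
Soc.} \textbf{126} (1999), 259--266.

\bibitem{H} A. Hirschowitz, La m\'ethode d'Horace pour l'interpolation \`a
plusieurs variables, \textit{Manuscripta Math.} \textbf{50} (1985), 337--388.

\bibitem{JNS} M. Jardim, A. Nasrollah Nejad, A. Simis, The Bourbaki degree of
plane projective curves, \textit{Trans. Amer. Math. Soc.} \textbf{377} (2024).

\bibitem{MV} S. Marchesi, J. Vall\`es, Nearly free curves and arrangements: a
vector bundle point of view, arXiv:1712.04867.

\bibitem{S} K. Saito, Theory of logarithmic differential forms and logarithmic
vector fields, \textit{J. Fac. Sci. Univ. Tokyo} \textbf{27} (1980), 265--291.

\bibitem{St} G. Sticlaru, Maximal Tjurina line arrangements: pencils, direction
hubs and the Dimca--Sticlaru conjecture for $d-r\le70$, arXiv:2612.21035.

\bibitem{Sz} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., Amer. Math.
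Soc. Colloq. Publ. \textbf{23}, 1975.

\end{thebibliography}

\end{document}
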